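\documentclass[11pt]{article}
\usepackage{amsthm,amssymb,amsmath}
\usepackage{enumerate}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{restated}{Theorem~\ref{thm:main}}
\newcommand\abs[1]{\lvert #1\rvert}
\newcommand\rbrit{\operatorname{rbrit}}
\newcommand\cP{\mathcal{P}}
\newcommand\cQ{\mathcal{Q}}
\newcommand\cC{\mathcal{C}}

\begin{document}
\title{A short proof of the characterization of\\ bounded depth-$2$ rank-brittleness}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Kwon and Oum proved that a vertex-minor-closed class of graphs has bounded depth-$2$ rank-brittleness if and only if, for some $n$, it contains neither the $n$-vertex path nor the disjoint union of $n$ copies of the $1$-subdivision of $K_{1,n}$. We give a short proof that uses only Ramsey's theorem and the formula for pivoting an edge. It shows directly that if a graph has neither vertex-minor, then one can make all components small by keeping one vertex of each twin class and complementing the adjacency between boundedly many pairs of vertex sets.
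\end{abstract}

\section{Introduction}

\emph{Rank-depth}, defined by DeVos, Kwon, and Oum~\cite{DKO}, is an analogue of tree-depth for dense graphs. A graph has small rank-depth if its vertices can be placed on the leaves of a tree of small radius so that all cuts displayed at internal nodes have small rank. If the radius is required to be at most $2$, then the best possible bound on these ranks is the \emph{depth-$2$ rank-brittleness}. Precise definitions are in Section~\ref{sec:prelim}.

A \emph{vertex-minor ideal} is a class of graphs closed under isomorphism and under taking vertex-minors. We write $P_n$ for the $n$-vertex path, $T_{2,n}$ for the star $K_{1,n}$ with every edge subdivided once, and $nF$ for the union of $n$ disjoint copies of a graph $F$. We give a new proof of the following theorem.

\begin{theorem}[Kwon and Oum~\cite{KOdepth}]\label{thm:main}
The depth-$2$ rank-brittleness is bounded on a vertex-minor ideal $\cC$ if and only if
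\[
\{P_n:n\ge1\}\nsubseteq\cC\quad\text{and}\quad\{nT_{2,n}:n\ge1\}\nsubseteq\cC.
\]
\end{theorem}

The proof in~\cite{KOdepth} starts from the characterization of rank $k$-scattered classes, a main theorem of~\cite{KOscattered}, which supplies many disjoint large cliques. It studies their neighbors by means of a theorem of Ding, Oporowski, Oxley, and Vertigan~\cite{DOOV}, the sunflower lemma, and the product Ramsey theorem, and then treats the resulting configurations one by one.

We know of no other proof in the literature, although there are several related theorems. Kwon, McCarty, Oum, and Wollan~\cite{KMOW} proved that excluding a path as a vertex-minor bounds the rank-depth, as conjectured in~\cite{HKOO}, and M\"ahlmann~\cite{Mahlmann} found the corresponding forbidden induced subgraphs. These theorems do not give radius $2$. Campbell et al.~\cite{EP} proved that, for a circle graph $F$ with an edge, every graph with no $nF$ vertex-minor has a bounded perturbation with no $F$ vertex-minor. This is close in spirit to our approach, but their proof uses well-quasi-ordering and the grid theorem for vertex-minors~\cite{GKMW}, which itself builds on~\cite{KOscattered}. We use none of these results.

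Here is an outline. Instead of searching for the obstructions, we build the decomposition, and our only tool is the notion of twins, extended from vertices to tuples. In Section~\ref{sec:tuples} we show that, if no long path is a vertex-minor, then any large family of disjoint short tuples contains many twins, and that local complementations remove all edges between twin tuples at the cost of a few of them. In Section~\ref{sec:reduce} we partition the vertices by their neighbors in a small set $S$ and try to reach bounded degree, up to twins, by complementing between parts. Each failure has a small witness, which we add to $S$. After too many failures, the witnesses would contain twin tuples yielding $nT_{2,n}$. The graph of bounded degree that we reach has no long induced path, so its components are small. They give the decomposition in Section~\ref{sec:main}.

Several ingredients have earlier sources. Paths were extracted from half graphs in~\cite{KOprime,HKOO}. Spare copies of a graph were used to undo complementations by Ahn, Hendrey, Kwon, and Oum~\cite[Section~3]{AHKO}, see also~\cite{EP}; Lemma~\ref{lem:separate} is a version of that idea. Complementing between parts to reach bounded degree is familiar from the study of speeds of hereditary classes~\cite{BBW,ACFL}, and complementations defined by neighborhoods in a small set appear in~\cite{Flipper}. Lemma~\ref{lem:ramsey} is a finite form of the fact that indiscernible sequences in stable theories are indiscernible sets, and our choice of witnesses imitates a Morley sequence. The idea of discarding twins and the argument for the easy direction of Theorem~\ref{thm:main} come from~\cite{KOdepth}. We prove all of these in the form that we need.

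\section{Preliminaries}\label{sec:prelim}

Graphs are finite and simple, and matrices are over the binary field. Throughout, $A$ is the adjacency matrix of the graph $G$, and $A[X,Y]$ is its submatrix with rows $X$ and columns $Y$. A \emph{tuple} is a nonempty sequence of distinct vertices, and we also treat it as a set. The subgraph induced on $X$ is $G[X]$.

A vertex \emph{distinguishes} two other vertices if it is adjacent to exactly one of them. Two vertices are \emph{twins} if no vertex distinguishes them, or equivalently, if exchanging them is an automorphism. By the second description, being equal or twins is an equivalence relation. Its classes are the \emph{twin classes}.

Let $\cP$ be a partition of $V(G)$. A \emph{$\cP$-flip} of $G$ is obtained by choosing some unordered pairs $\{U,W\}$ of parts, where $U=W$ is allowed, and reversing the adjacency of every two distinct vertices whose parts form a chosen pair. We say that the chosen pairs are \emph{flipped}.

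\subsection{Vertex-minors}

The graph $G*v$ arises from $G$ by complementing the subgraph induced on the neighbors of $v$. This operation is \emph{local complementation} at $v$. It preserves connectedness, because both ends of a deleted edge stay adjacent to $v$. Graphs related by a sequence of local complementations are \emph{locally equivalent}, and the \emph{vertex-minors} of $G$ are the graphs obtained by local complementations and vertex deletions. We say that $G$ is \emph{$F$-free} if no vertex-minor of $G$ is isomorphic to $F$.

\emph{Pivoting} an edge $uv$ produces $G\wedge uv:=G*u*v*u$. We use its standard description, see~\cite{Oum}: for all distinct $x,y\notin\{u,v\}$, add
\begin{equation}\label{eq:pivot}
A_{ux}A_{vy}+A_{vx}A_{uy}
\end{equation}
to $A_{xy}$, and then exchange the names of $u$ and $v$.

\begin{lemma}[see~\cite{KOprime,HKOO}]\label{lem:half}
Suppose that $\{a_1,\ldots,a_{n+1}\}$ and $\{b_0,\ldots,b_n\}$ are disjoint sets of $n+1$ vertices of $G$, each a clique or an independent set, and that $a_ib_j$ is an edge if and only if $i\le j$. Then $G$ has a vertex-minor isomorphic to $P_{2n}$.
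\end{lemma}
\begin{proof}
Delete all other vertices. Neither $a_{n+1}$ nor $b_0$ has a neighbor in the opposite set. By applying local complementation at each of them and deleting it, we make both sets independent and change no edge between them. Now pivot $a_ib_i$ for $i=2,\ldots,n-1$ in this order, restoring the two names each time. At step $i$, the neighbors of $b_i$ are $a_{i-1}$ and $a_i$, so the step just deletes the edges $a_{i-1}b_j$ with $j>i$. The result is the path $b_1a_1b_2a_2\cdots b_na_n$.
\end{proof}

\subsection{Rank-brittleness}

The \emph{cut-rank} $\rho(Y)$ of $Y\subseteq V(G)$ is the rank of $A[Y,V(G)\setminus Y]$. Note that $\rho(Y)=\rho(V(G)\setminus Y)$. A \emph{decomposition} of $G$ is a tree that has an internal node and whose leaves are identified with the vertices of $G$. Deleting an internal node partitions the leaves according to the components, and the \emph{width} of the node is the largest cut-rank of a union of these parts. The \emph{depth-$2$ rank-brittleness} $\rbrit_2(G)$ is the least $k$ for which $G$ has a decomposition of radius at most $2$ with all internal nodes of width at most $k$. It is $0$ if $\abs{V(G)}<2$. We will work with the following restatement.

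\begin{lemma}\label{lem:partition}
For $k\ge0$, we have $\rbrit_2(G)\le k$ if and only if $V(G)$ has a partition such that every union of parts and every subset of a part has cut-rank at most $k$.
\end{lemma}
\begin{proof}
We may assume that $\abs{V(G)}\ge2$. Root a decomposition of radius at most $2$ at an internal node within distance $2$ of all nodes, and take the partition at the root. The cuts at the root are the unions of parts. The cuts at an internal child are the subsets of its part and their complements, and a child that is a leaf gives a part of size one. Conversely, every partition with at least two parts arises from such a tree, and for the partition with one part we use a star.
\end{proof}

\section{Lemmas on twin tuples}\label{sec:tuples}

Let $X_1,\ldots,X_m$ be pairwise disjoint tuples of the same length $s$, where $m\ge2$. We call them \emph{twins in $G$} if exchanging any two of them entry by entry, while fixing all other vertices, is an automorphism of $G$. Equivalently,
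\begin{enumerate}[(i)]
\item $A[X_i,X_i]$ is the same matrix $D$ for all $i$,
\item $A[X_i,X_j]$ is the same matrix $B$ for all $i\neq j$, and
\item for each vertex $z$ outside the tuples, $A[\{z\},X_i]$ does not depend on $i$.
\end{enumerate}
We call $B$ the \emph{cross matrix}. It is symmetric by (ii). The \emph{pattern} of the tuples is the graph $F$ on $\{1,\ldots,s\}$ in which distinct $p$ and $q$ are adjacent if and only if $D_{pq}\ne B_{pq}$. If $B=0$, then the tuples induce $mF$.

The first lemma finds twin tuples, and the second separates them.

\begin{lemma}\label{lem:ramsey}
For all $n,s\ge1$ and $m\ge2$, there is an integer $N=N(n,s,m)$ with the following property. Among any $N$ pairwise disjoint tuples of length at most $s$ in a $P_n$-free graph, some $m$ are twins in the subgraph induced on their union.
\end{lemma}
\begin{proof}
Let $X_1,\ldots,X_N$ be the tuples. Color each pair $i<j$ by
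\[
(A[X_i,X_i],\ A[X_i,X_j],\ A[X_j,X_j]).
\]
The number of colors is bounded in terms of $s$. By Ramsey's theorem, if $N$ is large, then we may pass to a subsequence of $\max(m,2n+2)$ tuples in which all pairs have the same color. Then (i) holds, and $A[X_i,X_j]$ is the same matrix $B$ for all $i<j$. If $B$ is symmetric, then (ii) holds and we are done.

Otherwise $B_{pq}=1$ and $B_{qp}=0$ for some $p,q$. Let $a_i$ be the $p$-th entry of $X_{2i}$ for $1\le i\le n+1$, and let $b_j$ be the $q$-th entry of $X_{2j+1}$ for $0\le j\le n$. These vertices satisfy the hypothesis of Lemma~\ref{lem:half}, a contradiction.
\end{proof}

\begin{lemma}\label{lem:separate}
Let $X_1,\ldots,X_k$ be twins in $G$ of length at most $s$ with pattern $F$. If $m\ge2$ and $k\ge m+s$, then $G$ is locally equivalent to a graph in which $X_1,\ldots,X_m$ are twins with pattern $F$ and cross matrix $0$. In particular, $G$ has a vertex-minor isomorphic to $mF$.
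\end{lemma}
\begin{proof}
We use induction on $k$, with $k\ge m+s$ replaced by the weaker hypothesis that the cross matrix $B$ has at most $k-m$ nonzero rows. We may assume that $B\ne0$.

If $B_{pp}=1$ for some $p$, then we apply local complementation at the $p$-th entry of $X_k$ and drop $X_k$ from the list. The matrix between any two remaining tuples becomes $B'$, where
\[
B'_{xy}=B_{xy}+B_{px}B_{py}.
\]
Row $p$ of $B'$ is zero.

Otherwise $B$ has zero diagonal and $B_{pq}=B_{qp}=1$ for some $p\ne q$. We pivot the edge joining the $p$-th entry of $X_k$ to the $q$-th entry of $X_{k-1}$, and drop these two tuples from the list. By~\eqref{eq:pivot}, the new matrix is given by
\[
B'_{xy}=B_{xy}+B_{px}B_{qy}+B_{qx}B_{py}.
\]
Rows $p$ and $q$ of $B'$ are zero.

In both cases zero rows stay zero, since $B$ is symmetric. So at least one nonzero row disappears for each dropped tuple. The remaining tuples are still twins, because the automorphisms exchanging them fix the vertices at which we operated. Their pattern is still $F$, because $D_{xy}$ and $B_{xy}$ change by the same amount whenever $x\neq y$. The induction hypothesis completes the proof.
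\end{proof}

\section{Reducing to small components}\label{sec:reduce}

We first find a single copy of $T_{2,n}$.

\begin{lemma}\label{lem:star}
For every $n\ge2$, there is an integer $t=t(n)$ such that if a vertex of $G$ has $t$ neighbors no two of which are twins, then $G$ has a vertex-minor isomorphic to $P_n$ or $T_{2,n}$.
\end{lemma}
\begin{proof}
Let $N:=N(n,3,2n+6)$ and $t:=3N+2^{3N}$. Suppose that $G$ is $P_n$-free and that $L$ is a set of $t$ neighbors of a vertex $z$, no two of which are twins.

We choose disjoint triples $X_i=(x_i,y_i,w_i)$ avoiding $z$ for $i=1,\ldots,N$. Let $S$ be the union of the triples chosen before $X_i$. Since $\abs{L\setminus S}>2^{\abs{S}}$, two vertices $x_i,y_i\in L\setminus S$ have the same neighbors in $S$. Let $w_i$ distinguish them. Then $w_i\notin S\cup\{z\}$, as required.

By Lemma~\ref{lem:ramsey}, some $2n+6$ of the triples are twins in the subgraph they induce. Keep $n+3$ of these that agree on whether $w_i$ is adjacent to $z$. They are twins in the connected graph $G_1$ that they induce together with $z$. If $X_i$ and $X_j$ are two of them with $i<j$, then $w_j$ distinguishes $x_j$ and $y_j$, while $w_i$ does not. Hence their pattern has an edge.

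By Lemma~\ref{lem:separate}, $G_1$ is locally equivalent to a graph $G_2$ with $n$ twin triples, each containing an edge, and with no edges between different ones. As $G_2$ is connected, the first of these triples contains an edge $u_1v_1$ such that $u_1$ has a neighbor $r$ outside that triple, and hence outside all $n$ triples. Let $u_2v_2,\ldots,u_nv_n$ be the corresponding edges in the other triples, and delete all vertices except $r$ and the ends of these $n$ edges. The vertex $r$ is adjacent to every $u_i$, and to all or none of the $v_i$. In the latter case we have $T_{2,n}$. In the former case we obtain it by local complementations at $u_1,\ldots,u_n$.
\end{proof}

The next proposition is the central step.

\begin{proposition}\label{prop:degree}
For every $n\ge2$, there are integers $c$ and $\Delta\ge c\ge2$ with the following property. Let $G$ be $P_n$-free and $nT_{2,n}$-free, and let $R$ be a set of vertices no two of which are twins in $G$. Then there are a partition $\cP$ of $V(G)$ into at most $c$ parts and a $\cP$-flip $H$ of $G$ such that $H[R]$ has maximum degree at most $\Delta$.
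\end{proposition}
\begin{proof}
Let $t:=t(n)$ be given by Lemma~\ref{lem:star}, and let
\[
s:=2\Bigl(1+t+\binom t2\Bigr),\quad N:=N(n,s,n+s),\quad c:=sN+2^{sN},\quad \Delta:=ct.
\]
For $S\subseteq V(G)$, let $\cP_S$ be the partition in which each vertex of $S$ forms its own part and the other vertices are grouped by their sets of neighbors in $S$. Call $S$ \emph{good} if, in some $\cP_S$-flip of $G$, every vertex has fewer than $t$ neighbors in $R\cap W$ for every part $W$. It suffices to find a good set of size at most $sN$. We first prove the following claim.
\begin{quote}
If $S$ is not good, then there is a set $X\subseteq V(G)\setminus S$ of size at most $s$ such that, for \emph{every} $\cP_S$-flip $H$ of $G$, the graph $H[X]$ has a vertex-minor isomorphic to $P_n$ or $T_{2,n}$.
\end{quote}

Pairs of parts can be flipped independently. So for some pair $\{U,W\}$, the degree condition between $U$ and $W$ fails whether or not this pair is flipped. That is, for $h=1,2$ there are a vertex $z_h$ and a $t$-element set $L_h\subseteq R\setminus\{z_h\}$, one in $U$ and the other in $W$, such that in $G$ the vertex $z_1$ is adjacent to all of $L_1$ and $z_2$ is adjacent to none of $L_2$. A vertex of $S$ is adjacent to all or none of each other part, so $U$ and $W$ are disjoint from $S$.

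Let $X$ consist of $\{z_1,z_2\}\cup L_1\cup L_2$ and, for each $h$ and each pair of vertices of $L_h$, one vertex distinguishing that pair in $G$. Then $\abs{X}\le s$. Each such pair lies in one part of $\cP_S$, so its distinguishing vertex is outside $S$ and still distinguishes it in every $\cP_S$-flip $H$. Moreover, $z_h$ is adjacent in $H$ to all of $L_h$, where $h=2$ if $\{U,W\}$ is flipped and $h=1$ otherwise. Applying Lemma~\ref{lem:star} to $H[X]$ proves the claim.

Now suppose that no set of size at most $sN$ is good. For $j=1,\ldots,N$, let $X_j$ be the set given by the claim for $S_j:=X_1\cup\cdots\cup X_{j-1}$, ordered arbitrarily. These tuples are pairwise disjoint. By Lemma~\ref{lem:ramsey}, some $n+s$ of them are twins in the subgraph they induce, say with cross matrix $B$ and pattern $F$. By Lemma~\ref{lem:separate}, $G$ has a vertex-minor isomorphic to $nF$.

Let $X_i$ and $X_j$ be two of these twins, with $i<j$. Since $B=A[X_i,X_j]$ and $X_i\subseteq S_j$, entries of $X_j$ in the same part of $\cP_{S_j}$ give equal columns of $B$. Since $B$ is symmetric, the corresponding rows are equal too. Thus $B_{pq}$ depends only on the parts containing the $p$-th and $q$-th entries of $X_j$. By flipping the pairs of parts on which $B$ is $1$, we obtain a $\cP_{S_j}$-flip $H$ of $G$ with $H[X_j]$ isomorphic to $F$. By the choice of $X_j$, the graph $F$ has a vertex-minor isomorphic to $P_n$ or $T_{2,n}$. So $G$ has one isomorphic to $P_n$ or $nT_{2,n}$, a contradiction.
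\end{proof}

To pass from bounded degree to small components, we exclude long induced paths.

\begin{lemma}\label{lem:path}
If $G$ is $P_n$-free and $\cP$ has at most $c$ parts, then no $\cP$-flip of $G$ has an induced path on $(n+1)(n+2)c^n$ vertices.
\end{lemma}
\begin{proof}
Deleting every $(n+1)$-th vertex of such a path leaves $(n+2)c^n$ copies of $P_n$ with no edges between them in the flip. View each copy as a tuple in path order. Some $n+2$ of them visit the same sequence of parts. These are twins in the subgraph of $G$ that they induce: their cross matrix records which pairs of parts were flipped, and their pattern is $P_n$. By Lemma~\ref{lem:separate}, $G$ is not $P_n$-free.
\end{proof}

\section{Main proof}\label{sec:main}

\begin{restated}
The depth-$2$ rank-brittleness is bounded on a vertex-minor ideal $\cC$ if and only if
\[
\{P_n:n\ge1\}\nsubseteq\cC\quad\text{and}\quad\{nT_{2,n}:n\ge1\}\nsubseteq\cC.
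\]
\end{restated}

The forward implication follows from the next lemma. The argument is the one given for $nT_{2,n}$ in~\cite{KOdepth}, and it covers paths as well.

\begin{lemma}
If $G$ is $P_{3n^2}$ or $nT_{2,n}$, then $\rbrit_2(G)\ge n/2$.
\end{lemma}
\begin{proof}
In both cases $G$ has an induced subgraph with $n$ components $C_1,\ldots,C_n$, each having an induced matching with $n$ edges; they are copies of $P_{3n-1}$ or of $T_{2,n}$. If a set $Y$ contains exactly one end of each of $k$ edges of an induced matching, then $\rho(Y)\ge k$, as these edges give an identity submatrix.

Consider any partition of $V(G)$. If some $C_i$ lies in one part, then a subset of this part has cut-rank at least $n$. Otherwise each $C_i$ has an edge $e_i$ with ends in different parts, and $e_1,\ldots,e_n$ form an induced matching. A uniformly random union of parts contains exactly one end of $e_i$ with probability $1/2$. So some union of parts has cut-rank at least $n/2$. Now apply Lemma~\ref{lem:partition}.
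\end{proof}

For the backward implication, suppose that $P_a\notin\cC$ and $bT_{2,b}\notin\cC$. Then all graphs in $\cC$ are $P_n$-free and $nT_{2,n}$-free for $n=\max(a,b,2)$. Hence the following proposition completes the proof of Theorem~\ref{thm:main}.

\begin{proposition}
For every $n\ge2$, there is an integer $k$ such that $\rbrit_2(G)\le k$ for every graph $G$ that is $P_n$-free and $nT_{2,n}$-free.
\end{proposition}
\begin{proof}
Let $c$ and $\Delta$ be given by Proposition~\ref{prop:degree}, and let $\ell:=(n+1)(n+2)c^n$ and $k:=\Delta^\ell$. Let $R$ consist of one vertex from each twin class of $G$, and take $\cP$ and $H$ as in Proposition~\ref{prop:degree}. The graph $H[R]$ has maximum degree at most $\Delta$, and by Lemma~\ref{lem:path} it has no induced path on $\ell$ vertices. So each of its components has at most $1+\Delta+\cdots+\Delta^{\ell-2}\le k$ vertices.

For each component of $H[R]$, take the union of the twin classes of $G$ that meet it. These sets form a partition $\cQ$ of $V(G)$, and we check that it satisfies Lemma~\ref{lem:partition}.

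If $Y$ is a subset of a part of $\cQ$, then $Y$ meets at most $k$ twin classes. Twins in $Y$ give equal rows of $A[Y,V(G)\setminus Y]$, so $\rho(Y)\le k$.

If $Y$ is a union of parts of $\cQ$, then it is a union of twin classes, so $A[Y,V(G)\setminus Y]$ arises from $A[R\cap Y,R\setminus Y]$ by repeating rows and columns. As $H$ has no edge between $R\cap Y$ and $R\setminus Y$, an entry of the latter matrix is $1$ exactly when the corresponding pair of parts of $\cP$ was flipped. Hence this matrix has at most $c$ distinct rows, and $\rho(Y)\le c\le k$.
\end{proof}

\begin{thebibliography}{99}
\small

\bibitem{AHKO}
J.~Ahn, K.~Hendrey, O.~Kwon, and S.~Oum, \emph{Unavoidable pivot-minors in graphs of large rank-depth}, arXiv:2507.12697, 2025.

\bibitem{ACFL}
A.~Atminas, A.~Collins, J.~Foniok, and V.~V. Lozin, \emph{Deciding the Bell number for hereditary graph properties}, arXiv:1405.3118, 2014.

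\bibitem{BBW}
J.~Balogh, B.~Bollob\'as, and D.~Weinreich, \emph{The speed of hereditary properties of graphs}, J. Combin. Theory Ser. B \textbf{79} (2000), 131--156.

\bibitem{EP}
R.~Campbell, J.~P. Gollin, M.~Hatzel, O.~Kwon, R.~McCarty, S.~Oum, and S.~Wiederrecht, \emph{The Erd\H{o}s-P\'osa property for circle graphs as vertex-minors}, arXiv:2506.03973, 2025.

\bibitem{DKO}
M.~DeVos, O.~Kwon, and S.~Oum, \emph{Branch-depth: Generalizing tree-depth of graphs}, European J. Combin. \textbf{90} (2020), 103186.

\bibitem{DOOV}
G.~Ding, B.~Oporowski, J.~Oxley, and D.~Vertigan, \emph{Unavoidable minors of large $3$-connected binary matroids}, J. Combin. Theory Ser. B \textbf{66} (1996), 334--360.

\bibitem{Flipper}
J.~Gajarsk\'y, N.~M\"ahlmann, R.~McCarty, P.~Ohlmann, M.~Pilipczuk, W.~Przybyszewski, S.~Siebertz, M.~Soko{\l}owski, and S.~Toru\'nczyk, \emph{Flipper games for monadically stable graph classes}, Proc. ICALP 2023.

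\bibitem{GKMW}
J.~Geelen, O.~Kwon, R.~McCarty, and P.~Wollan, \emph{The grid theorem for vertex-minors}, J. Combin. Theory Ser. B \textbf{158} (2023), 93--116.

\bibitem{HKOO}
P.~Hlin\v{e}n\'y, O.~Kwon, J.~Obdr\v{z}\'alek, and S.~Ordyniak, \emph{Tree-depth and vertex-minors}, European J. Combin. \textbf{56} (2016), 46--56.

\bibitem{KMOW}
O.~Kwon, R.~McCarty, S.~Oum, and P.~Wollan, \emph{Obstructions for bounded shrub-depth and rank-depth}, J. Combin. Theory Ser. B \textbf{149} (2021), 76--91.

\bibitem{KOprime}
O.~Kwon and S.~Oum, \emph{Unavoidable vertex-minors in large prime graphs}, European J. Combin. \textbf{41} (2014), 100--127.

\bibitem{KOscattered}
O.~Kwon and S.~Oum, \emph{Scattered classes of graphs}, SIAM J. Discrete Math. \textbf{34} (2020), 972--999. arXiv:1801.06004.

\bibitem{KOdepth}
O.~Kwon and S.~Oum, \emph{Graphs of bounded depth-$2$ rank-brittleness}, J. Graph Theory \textbf{96} (2021), 361--378. arXiv:1906.05753.

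\bibitem{Mahlmann}
N.~M\"ahlmann, \emph{Forbidden induced subgraphs for bounded shrub-depth and the expressive power of MSO}, arXiv:2501.13903, 2025.

\bibitem{Oum}
S.~Oum, \emph{Rank-width and vertex-minors}, J. Combin. Theory Ser. B \textbf{95} (2005), 79--100.

\end{thebibliography}
\end{document}
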